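# The Dual Garside Length and Lawrence–Krammer Representations of Artin Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito and Wiest proved Krammer's conjecture that the variable $q$ of the Lawrence–Krammer representation detects the dual Garside length of a braid. We show that among the finite simply laced types this holds only in type $A$. In types $D$ and $E$ a product of two dual atoms has the eigenvalue $q^{-1}$. More generally, in types $D_n$ ($n\ge5$) and $E_n$, no monodromy representation attached to a module of the generic Brauer algebra detects the dual infimum, for any valuation and any scalar normalization.

## 1 Introduction

An Artin group of finite type has two Garside structures, the classical one and the dual one of Birman–Ko–Lee [4] and Bessis [1]. Krammer used the dual structure to prove that $B_4$ is linear [15], and the classical one to treat all braid groups [16]. His representation has two variables $q,t$. The powers of $t$ in the matrix of a braid determine its classical Garside length, and he conjectured that the powers of $q$ determine its dual length. Ito and Wiest [14] proved this: the lowest and highest exponents of $q$ are twice the dual infimum and twice the dual supremum. Ito [13] extended their theorem to the Lawrence representations and to certain quantum representations of braid groups.

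Cohen–Wales [10] and Digne [11] constructed faithful Lawrence–Krammer (LK) representations for all finite simply laced types, using the classical structure. Carrying the dual picture over to other spherical Artin groups is among the problems listed by Chisholm and McCammond [8, Section 4]. There is evidence that it should be possible. Licata and Queffelec [17] showed that the categorified Burau representation detects both lengths in all of the types $A,D,E$.

In this paper we show that the linear statement is false in every type $D$ or $E$.

**Theorem 4.1.** *In types $D_n$ $(n\ge4)$, $E_6,E_7,E_8$ there is a product $\gamma$ of two dual atoms with the following property. In every basis of the LK representation and for every $k\geq1$, the matrix of $\gamma^k$ has $q$-adic order at most $-k$ and $q$-degree at least $4k$.*

Since $\gamma^k$ is dual positive of length at most $2k$, both the infimum formula and the length formula fail, with errors growing linearly.

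One might try to repair the statement by changing the valuation, the normalization or the module. The LK representation is the monodromy of a flat connection of Marin [18]. Chen [7] showed that this connection comes from one defined on every module of the Brauer algebra. We call the resulting monodromy representations, multiplied by arbitrary characters, *representations of Brauer type*. They include the representations of the Hecke algebra with generic parameter. Our main result rules out all of these repairs.

**Theorem 5.1.** *In types $D_n$ $(n\ge5)$, $E_6,E_7,E_8$, no representation of Brauer type detects the dual infimum, for any valuation. In type $D_4$ the same holds provided the Brauer generators $e_r$ do not act as zero.*

The obstruction comes from the classical surjection $B_4\to B_3$, which sends $\gamma$ to a full twist times the inverse fourth power of a generator. The two-dimensional module of $S_4$, which factors through $S_3$, therefore produces the eigenvalue $q^{-1}$. We show that in type $D_4$ this module is hard to avoid.

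We do not exclude that some representation of another kind detects the dual length. We also leave open the Hecke algebra representations of type $D_4$.

Section 2 fixes notation. Section 3 computes monodromy in low rank. Sections 4 and 5 prove the two theorems, and Section 5.3 treats the types $B_n$, $H_4$ and $G(e,e,n)$.

## 2 Preliminaries

### 2.1 Dual Garside structures

Let $\Gamma$ be a connected Dynkin diagram of type $A$, $D$ or $E$. Let $W$ be its Weyl group, with simple reflections $s_i$ and set of reflections $R$. Let $A$ be its Artin group, with generators $\sigma_i$.

Let $\delta$ be the product of the $\sigma_i$ in some order. The *dual atoms* are the entries of the tuples in the Hurwitz orbit of this ordered tuple of generators. By [1] they generate a Garside monoid $A^*\subset A$ with Garside element $\delta$. The divisors of $\delta$, called *simple elements*, correspond to the elements of $W$ below the image of $\delta$ in the absolute order. Put
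$$\inf(g)=\max\{k:\delta^{-k}g\in A^*\},\qquad \sup(g)=-\inf(g^{-1}).$$
The *dual length* of $g$ is $\sup(g)-\inf(g)$.

The function $\inf$ is superadditive, so the limits
$$\inf\nolimits_\infty(g)=\lim_{k\to\infty}\inf(g^k)/k,\qquad \sup\nolimits_\infty(g)=-\inf\nolimits_\infty(g^{-1})$$
exist and are class functions. Since $\Gamma$ is a tree, different orderings give conjugate pairs $(A^*,\delta)$. So changing the ordering changes $\inf$ by a bounded amount and does not change these limits.

For a subdiagram $i-j-k$ of type $A_3$, define
$$\gamma_{ijk}=(\sigma_i\sigma_j\sigma_i^{-1})(\sigma_j\sigma_k\sigma_j^{-1}).$$

**Lemma 2.1.** *(1) If $\delta$ begins with $\sigma_i\sigma_j\sigma_k$, then $\gamma_{ijk}$ is a product of two dual atoms. In particular $\inf_\infty(\gamma_{ijk})\ge0$.*

*(2) If $w$ is a product of distinct generators, at least one but not all of them, then $\inf_\infty(w)=0$ and $\sup_\infty(w)=1$.*

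*Proof.* Each factor of $\gamma_{ijk}$ arises by one Hurwitz move, which gives (1).

For (2), choose $\delta$ beginning with $w$. Then $w$ is simple and different from $1$ and $\delta$. No atom divides both $w$ and $w^{-1}\delta$. Otherwise the image of $\delta$ in $W$ would have a shortest reflection factorization with two equal adjacent factors. Hence $w\cdot w\cdots w$ is in normal form, so $\inf(w^k)=0$ and $\sup(w^k)=k$. ∎

Let $\nu$ be a real valuation on a field $K$. For a matrix $T$ over $K$, let $\nu(T)$ be the least valuation of an entry.

**Definition 2.1.** A representation $\rho:A\to GL_N(K)$ *detects the dual infimum* if, for some $\lambda>0$, the function $\nu(\rho(g))-\lambda\inf(g)$ is bounded on $A$.

This does not depend on the basis or on the ordering of $\delta$. By [14] it holds for the LK representation of type $A$, with the $q$-adic valuation and $\lambda=2$.

Extend $\nu$ to the algebraic closure of $K$. By the Jordan form, $\nu(T^k)/k$ tends to the least valuation of an eigenvalue of an invertible matrix $T$. So if $\rho$ detects the dual infimum, then for all $g\in A$
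$$\min_\xi\nu(\xi)=\lambda\inf\nolimits_\infty(g),\qquad \max_\xi\nu(\xi)=\lambda\sup\nolimits_\infty(g),\tag{2.1}$$
where $\xi$ runs over the eigenvalues of $\rho(g)$.

### 2.2 The Lawrence–Krammer representation

The LK representation [10, 11] is defined over $\mathbb Q(q,t)$ and has a basis $v_\beta$ indexed by the positive roots. We use the form given in [12, 6]. After rescaling the basis and renaming the parameters,
$$\sigma_iv_\beta=\varphi_iv_\beta+f_i(\beta)\,v_{\alpha_i},$$
where the $f_i(\beta)$ are scalars, $f_i(\alpha_i)=tq^2$, and
$$\varphi_iv_\beta=\begin{cases}0&\text{if }\beta=\alpha_i,\\ v_\beta&\text{if }(\alpha_i,\beta)=0,\\ (1-q)v_\beta+q\,v_{\beta+\alpha_i}&\text{if }(\alpha_i,\beta)=-1,\\ v_{\beta-\alpha_i}&\text{if }(\alpha_i,\beta)=1.\end{cases}\tag{2.2}$$
The other values of $f_i$ will not be needed. The eigenvalues of $\sigma_i$ are $1,-q,tq^2$. The roots of a connected subdiagram span the LK representation of that subdiagram.

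### 2.3 Brauer algebras and flat connections

Throughout, $m$ is a complex number which is **not an algebraic integer**. The Brauer algebra $\mathrm{Br}(W)$ of Cohen–Frenk–Wales [9], in the presentation of [7, Definition 5.1], is generated by $\mathbb CW$ and elements $e_r$ for $r\in R$. The relations are:

1. $re_r=e_rr=e_r$, and $we_rw^{-1}=e_{wrw^{-1}}$ for $w\in W$;
2. $e_r^2=me_r$;
3. $e_re_u=e_ue_r$ if $ru=ur$;
4. $e_re_u=(rur)e_u$ if $ru\ne ur$.

For $W=S_k$ this is the usual Brauer diagram algebra with loop value $m$.

Let $\alpha_r$ be a linear form defining the hyperplane of $r$, and put $t_r=r-1-e_r$. For every finite-dimensional $\mathrm{Br}(W)$-module $V$ and every $h\in\mathbb C$, the connection
$$d+h\sum_{r\in R}t_r\,d\log\alpha_r\tag{2.3}$$
on the hyperplane complement is flat and $W$-equivariant [7, Proposition 5.1]. Its monodromy $\rho_V:A\to GL(V)$ is holomorphic in $h$. At $h=0$ it is the given action of $W$. We put
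$$q=e^{2\pi ih},\qquad p=e^{\pi ihm}.$$

**Definition 2.2.** A *representation of Brauer type* is one of the form $\sigma_i\mapsto c\,\rho_V(\sigma_i)$, with $V\neq0$, $h\in\mathbb C$ and $c\in\mathbb C^\times$.

If the $e_r$ act as zero, then $\rho_V$ factors through the Hecke algebra, and for generic $h$ it is the Hecke module deforming the $W$-module $V$ [5]. There is also a module with basis $R$ on which $e_r$ has rank one. For generic $h$ and $m$ its monodromy is the LK representation, with $tq^2=p$ [18].

## 3 Monodromy in low rank

For a subdiagram $J$, let $W_J$ and $A_J$ be the parabolic subgroups. A $\mathrm{Br}(W)$-module is also a $\mathrm{Br}(W_J)$-module. The next lemma is a weak form of a well-known restriction property, compare [18].

**Lemma 3.1.** *Let $g\in A_J$. The characteristic polynomial of $\rho_V(g)$ is the product of those of the $\rho_U(g)$, where $U$ runs over the composition factors of $V$ as a $\mathrm{Br}(W_J)$-module.*

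*Proof.* Choose a point $x_0$ of the closed fundamental chamber with stabilizer $W_J$. Represent $g$ by a path $y(\tau)$ in the hyperplane complement of $W_J$. For small $\epsilon>0$ the path $x_0+\epsilon y(\tau)$ represents $g$ in $A$.

Along this path, $d\log\alpha_r$ is independent of $\epsilon$ for $r\in W_J$, and is $O(\epsilon)$ for the other $r$. So the monodromy tends, as $\epsilon\to0$, to that of the connection (2.3) for $W_J$. Its characteristic polynomial does not depend on $\epsilon$. Finally, the connection for $W_J$ preserves every $\mathrm{Br}(W_J)$-submodule. ∎

In rank one the monodromy is $r\exp(-\pi ih\,t_r)$. It acts as

- $1$ where $r=1$ and $e_r=0$;
- $-q$ where $r=-1$;
- $p$ on the image of $e_r$.

In type $A_1\times A_1$ the two generators act by the two corresponding commuting operators.

We need two modules for $S_4$, with diagram $1-2-3$.

- $\mathsf S$ is the two-dimensional simple $S_4$-module, with all $e_r$ acting as zero. On it $s_1=s_3$.
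- $\mathsf P$ is the left ideal $\mathrm{Br}(S_4)e_{s_1}e_{s_3}$. Its basis is indexed by the three perfect matchings of four points, and it is simple because $m\neq0,1,-2$. On it $s_1=s_3$ and $e_{s_1}=e_{s_3}$, and each of the three eigenspaces listed above is a line.

**Lemma 3.2.** *Suppose $X,Y$ are invertible matrices with $XYX=YXY$. Then*
$$(XYX^{-1})(YXY^{-1})=(XY)^3Y^{-4}.$$

*Proof.* The braid relation gives $XYX^{-1}=Y^{-1}XY$ and $(XY)^3=XY^2XY^2$. The latter element commutes with $X$ and $Y$. So the left side is $Y^{-1}(XY^2X)Y^{-1}=(XY)^3Y^{-4}$. ∎

**Lemma 3.3.** *(1) On $\mathsf P$, the element $\sigma_1\sigma_3$ has eigenvalues $1,q^2,p^2$.*

*(2) On $\mathsf S$, the element $\sigma_1\sigma_3$ has eigenvalues $1,q^2$, and $\gamma_{123}$ has eigenvalues $q^{-1},q^3$.*

*Proof.* The statements on $\sigma_1\sigma_3$ follow from Lemma 3.1 for $J=\{1,3\}$.

For $\gamma_{123}$ it suffices, by analyticity, to treat small $h$. The matrices of $\sigma_1$ and $\sigma_3$ on $\mathsf S$ commute, have the two distinct eigenvalues $1,-q$, and are both close to $s_1=s_3$. Hence they are equal to one matrix $X$.

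Let $Y$ be the matrix of $\sigma_2$. For small $h$ the pair $X,Y$ is irreducible, so $(XY)^3$ is a scalar. Its determinant is $q^6$, and it equals $1$ at $h=0$, so the scalar is $q^3$. By Lemma 3.2, $\gamma_{123}$ acts as $q^3Y^{-4}$. ∎

**Lemma 3.4.** *There is a braid $\beta\ne1$ on five strands, of exponent sum zero, such that $\rho_U(\beta)=1$ for all $h$ and every simple $S_5$-module $U$ of hook shape, with $e_r=0$.*

*Proof.* Let $E$ be the reflection module. For small $h$, the representation $\rho_E$ is the reduced Burau representation at $q$, by [5]. By Bigelow [3], the generic Burau representation on five strands has a nontrivial kernel element $\beta$. Its exponent sum is zero, as one sees from the determinant. By analyticity $\rho_E(\beta)=1$ for all $h$.

The hook modules are the exterior powers $\Lambda^kE$. Since $r-1$ has rank one on $E$, the operator $r-1$ on $\Lambda^kE$ is the extension of $r-1$ as a derivation. So the connection on $\Lambda^kE$ is the exterior power of the connection on $E$, and $\rho_{\Lambda^kE}=\Lambda^k\rho_E$. ∎

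## 4 Lawrence–Krammer representations

From now on $\Gamma$ has type $D$ or $E$. It contains a subdiagram $D_4$, whose centre we label $0$ and whose leaves we label $1,2,3$.

**Theorem 4.1.** *Let $\gamma=\gamma_{102}$, which is a product of two dual atoms when $\delta$ begins with $\sigma_1\sigma_0\sigma_2$. In the LK representation, $\gamma$ has the eigenvalue $q^{-1}$. In every basis and for every $k\geq1$, the matrix of $\gamma^k$ has $q$-adic order at most $-k$ and $q$-degree at least $4k$.*

*Proof.* Let $V_3\subset V_4$ be the spans of the roots of the subdiagrams $\{1,0,2\}$ and $\{0,1,2,3\}$. Both are stable under $\sigma_1,\sigma_0,\sigma_2$. On $V_4/V_3$ these generators act by $\varphi_1,\varphi_0,\varphi_2$.

The quotient has the basis $v_3,v_{03},v_{013},v_{023},v_{0123},v_\theta$. Here $v_{03}$ means $v_{\alpha_0+\alpha_3}$, and so on, and $\theta=2\alpha_0+\alpha_1+\alpha_2+\alpha_3$. Put
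$$u=v_{03}-v_{013}-v_{023}+v_{0123},\qquad w=v_3-v_{013}-v_{023}+(1-q)v_{0123}+q\,v_\theta .$$
Formula (2.2) gives
$$\sigma_1u=\sigma_2u=-qu,\qquad \sigma_1w=\sigma_2w=w-u,$$
$$\sigma_0u=w,\qquad \sigma_0w=qu+(1-q)w.$$
So on the span of $u,w$, both $\sigma_1$ and $\sigma_2$ act by $X$, and $\sigma_0$ acts by $Y$, where
$$X=\begin{pmatrix}-q&-1\\0&1\end{pmatrix},\qquad Y=\begin{pmatrix}0&q\\1&1-q\end{pmatrix}.$$
The matrix $XY$ has trace $-q$ and determinant $q^2$, so $(XY)^3=q^3$. By Lemma 3.2, $\gamma$ acts as $q^3Y^{-4}$, which has the eigenvalue $q^{-1}$. A matrix with eigenvalue $q^{-k}$ has an entry of order at most $-k$.

The space $V_3$ is the LK representation of the four-strand braid group. There $\gamma$ is the product of the atoms given by the two diagonals of a square. The diagonals cross, so their product in either order is not simple. Hence $\gamma^k$ has dual supremum $2k$ in that group.

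By [14], the matrix of $\gamma^k$ on $V_3$ has $q$-degree $4k$ in a suitable basis, for every $k$. So $\gamma$ has an eigenvalue of degree $4$, for an extension of the degree valuation. This forces $q$-degree at least $4k$ for $\gamma^k$ in every basis of the whole representation. ∎

Call the difference between the $q$-degree and the $q$-adic order of a matrix its *width*. The element $\sigma_1^k$ has dual length $k$ and width $2k+O(1)$. The element $\gamma^k$ has dual length at most $2k$ and width at least $5k$. So the width is not a constant multiple of the dual length, even up to a bounded error. Together with [14], this gives the following.

**Corollary 4.1.** *Let $\Gamma$ be connected, simply laced and of finite type, of rank at least two. The variable $q$ of the LK representation detects the dual Garside length if and only if $\Gamma$ has type $A$.*

## 5 Representations of Brauer type

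### 5.1 Modules in type $D_4$

The submodule $U$ built in the next proof is one of the standard modules of [9].

**Proposition 5.1.** *Let $V$ be a $\mathrm{Br}(W)$-module on which the $e_r$ are not zero. Then there are distinct leaves $i,k$ such that the restriction of $V$ to the subdiagram $i-0-k$ has $\mathsf P$ or $\mathsf S$ as a composition factor.*

*Proof.* We may assume $\Gamma=D_4$. Suppose that $e_{s_i}e_{s_k}v\neq0$ for two leaves $i\ne k$ and some $v\in V$. Then $\xi\mapsto\xi v$ embeds the simple module $\mathsf P$ in $V$, and we are done. So assume that these three products vanish on $V$.

The reflection $s_1$ commutes with exactly three other reflections, namely $s_2$, $s_3$ and $s_\theta$. The pair $\{s_1,s_\theta\}$ is conjugate to $\{s_2,s_3\}$: in the usual coordinates these pairs have roots $\varepsilon_1\pm\varepsilon_2$ and $\varepsilon_3\pm\varepsilon_4$. All reflections are conjugate, so $e_re_u=0$ on $V$ for all distinct commuting $r,u$.

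*Step 1: a submodule of dimension twelve.* The centralizer of $s_1$ has order $192/12=16$, so it is generated by $s_1,s_2,s_3,s_\theta$. It preserves the image of $e_{s_1}$. Choose a common eigenvector $v\neq0$ in this image.

For $u=ws_1w^{-1}$ put $v_u=wv$. This vector is well defined up to sign and lies in the image of $e_u$. By the relations of Section 2.3,
$$e_uv_{u'}=\begin{cases}m\,v_u&\text{if }u'=u,\\0&\text{if }u'\neq u\text{ commutes with }u,\\ (uu'u)\,v_{u'}=\pm v_u&\text{otherwise.}\end{cases}$$
Thus the twelve vectors $v_u$ span a submodule $U$.

They are linearly independent. Indeed, applying the $e_u$ to a relation $\sum a_uv_u=0$ gives $(mI+B)a=0$ for an integer matrix $B$. The matrix $mI+B$ is invertible because $m$ is not an algebraic integer.

*Step 2: a choice of leaves.* For distinct leaves $l,k$, write $s_kv_{s_l}=a_{lk}v_{s_l}$ with $a_{lk}=\pm1$. Conjugation by $s_0s_ls_ks_0$ exchanges $s_l$ and $s_k$, so $a_{lk}=a_{kl}$. Two of the three signs $a_{12},a_{13},a_{23}$ coincide. We can therefore name the leaves $i,k,l$ so that $a_{li}=a_{lk}$.

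*Step 3: the quotient.* Let $W'=\langle s_i,s_0,s_k\rangle\cong S_4$, and let $U'$ be the span of the $v_u$ with $u\in W'$. For every reflection $r\in W'$, the operator $e_r$ maps $U$ into $U'$. So $U/U'$ is a $\mathrm{Br}(W')$-module on which the $e_r$ vanish.

The group $W'$ permutes the six reflections outside $W'$ transitively, and the stabilizer of $s_l$ is $\langle s_i,s_k\rangle$. Hence $U/U'$ is induced from a character of $\langle s_i,s_k\rangle$ taking the same value on $s_i$ and $s_k$. Both characters of this kind occur in $\mathsf S$. By Frobenius reciprocity, $\mathsf S$ occurs in $U/U'$. ∎

### 5.2 The main theorem

**Theorem 5.1.** *Let $\rho$ be a representation of Brauer type attached to a module $V$. Suppose that $\Gamma$ has type $D_n$ $(n\ge5)$, $E_6$, $E_7$ or $E_8$, or that $\Gamma=D_4$ and the $e_r$ are not zero on $V$. Then $\rho$ does not detect the dual infimum, for any real valuation $\nu$ of $\mathbb C$.*

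*Proof.* Suppose that it does, with constant $\lambda>0$. Write $\rho(\sigma_i)=c\,\rho_V(\sigma_i)$ and put
$$x=\nu(c),\qquad y=\nu(cq),\qquad z=\nu(cp).$$
Every eigenvalue of $\rho(\sigma_i)$ has valuation $x$, $y$ or $z$. By (2.1) and Lemma 2.1(2):

(a) the least valuation of an eigenvalue of $\rho(\sigma_i)$ is $0$, and the greatest is $\lambda$;

(b) for $i\ne k$, the greatest valuation of an eigenvalue of $\rho(\sigma_i\sigma_k)$ is $\lambda$.

We distinguish three cases, using Lemma 3.1 throughout.

*Case 1: $\mathsf P$ is a composition factor for some subdiagram $i-j-k$.* Lemma 3.3(1) and (b) give $2x,2y,2z\le\lambda$. This contradicts (a).

*Case 2: $\mathsf S$ is a composition factor for some subdiagram $i-j-k$.* Both $c$ and $-cq$ are eigenvalues of $\rho(\sigma_i)$, so $x,y\ge0$. Lemma 3.3(2) and (b) give $2x,2y\le\lambda$. By (a) it follows that $z=\lambda$ and $\min(x,y)=0$.

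By Lemma 3.3(2), $\rho(\gamma_{ijk})$ has the eigenvalues $c^2q^{-1}$ and $c^2q^3$. Their valuations are $3x-y$ and $3y-x$. Both are nonnegative by (2.1) and Lemma 2.1(1). Since $\min(x,y)=0$, this forces
$$x=y=0,\qquad z=\lambda.$$

Now restrict to the subdiagram $i-j$. As $m\neq1,-2$, the simple modules of $\mathrm{Br}(S_3)$ are the simple $S_3$-modules and one module of dimension three. On the latter, $\rho(\sigma_i)$ has the eigenvalues $c,-cq,cp$.

The sum $T$ of the three elements $t_r$ commutes with $S_3$, and with each $t_r$ by flatness. So $T$ is central in $\mathrm{Br}(S_3)$. The braid $(\sigma_i\sigma_j)^3$ is the loop $\tau\mapsto e^{2\pi i\tau}y_0$, whose monodromy is $\exp(-2\pi ihT)$. It is therefore a scalar on each simple module.

Consequently, on each composition factor all eigenvalues of $\rho(\sigma_i\sigma_j)$ have the same valuation. Taking determinants, this valuation is $0$ on the $S_3$-modules and $2\lambda/3$ on the module of dimension three. This contradicts (b).

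*Case 3: neither $\mathsf P$ nor $\mathsf S$ occurs.* By Proposition 5.1, the $e_r$ act as zero. Then $\Gamma\neq D_4$, so $\Gamma$ contains a subdiagram $A_4$.

The two simple $S_5$-modules that are not hooks have shapes $(3,2)$ and $(2,2,1)$. Both contain $\mathsf S$ on restriction to $S_4$. So only hooks occur in the restriction of $V$ to $S_5$.

Let $\beta$ be the braid of Lemma 3.4, regarded as an element of $A$. It has exponent sum zero, so the factor $c$ does not affect it, and $\rho(\beta)$ is unipotent. By the binomial formula, $\nu(\rho(\beta^k))$ is bounded below for $k\in\mathbb Z$.

Hence $\inf(\beta^k)$ is bounded below and $\sup(\beta^k)$ is bounded above for $k\in\mathbb Z$. Only finitely many elements of $A$ satisfy such bounds, so $\beta$ has finite order. This is impossible, since the five-strand braid group is torsion-free and embeds in $A$. ∎

Every real valuation of $\mathbb Q(q,t)\subset\mathbb C$ extends to $\mathbb C$. So Theorem 5.1 applies in particular to the LK representation in all types $D$ and $E$, including $D_4$, for every valuation of $\mathbb Q(q,t)$ and every scalar normalization.

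### 5.3 Other reflection groups

The generalized LK connection is defined for any complex reflection group ([18], and [7, Theorem 4.2] with more parameters). When all reflections have order two, it acts on a space with basis $v_r$ indexed by the reflections. Its residues are $\mu_r(r-1)-p_r$, where $r$ permutes the basis by conjugation, $p_r$ has image in $\mathbb Cv_r$, and $\mu_r$ is a class function.

**Proposition 5.2.** *Let $W$ have type $B_n$ $(n\ge4)$, $H_4$, or $G(e,e,n)$ $(e\geq2,\ n\ge4)$. Let $W'\cong S_4$ be the group permuting the first four coordinates, or in type $H_4$ the standard parabolic subgroup of type $A_3$. Normalize $\mu_r=1$ for $r\in W'$. For all values of the parameters, the element $\gamma_{123}$ of the braid group of $W'$ has the eigenvalues $q^{-1}$ and $q^3$ in the generalized LK representation.*

*Proof.* The proof of Lemma 3.1 applies at any point with stabilizer $W'$. Modulo the span of the $v_r$ with $r\in W'$, the operators $p_r$ for $r\in W'$ vanish. What remains is the permutation module on the reflections outside $W'$.

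By Lemma 3.3(2), it suffices to find $\mathsf S$ in this module. By Frobenius reciprocity, it suffices to find a reflection outside $W'$ whose stabilizer in $W'$ lies in a conjugate of $\langle s_1,s_3\rangle$.

In types $B_n$ and $G(e,e,n)$, take the reflection in a hyperplane $x_1=\zeta x_2$ with $\zeta\neq1$.

In type $H_4$ there are $54$ reflections outside $W'$. Their roots have a nonzero component fixed by $W'$, so their stabilizers are stabilizers of vectors, hence parabolic subgroups of $S_4$. If none had the required form, all orbits would have size $1$ or $4$. An orbit of size $1$ comes from a root orthogonal to the roots of $W'$, so there is at most one. This contradicts $54\equiv2\pmod4$. ∎

**Remark 5.1.** Lemma 2.1(1) holds for every finite Coxeter group. So in types $B_n$ ($n\geq 4$) and $H_4$ these representations are also unbounded on the dual monoid at $q=0$. The same is true for $G(e,e,n)$, $n\geq 4$, with the dual monoid of [2], which contains the band generators of a parabolic subgroup $S_4$. This blocks a direct transfer of Krammer's argument for $B_4$ to these representations. It says nothing against their faithfulness.
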